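\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Zip}{G\textnormal{-Zip}^{\mu}}
\newcommand{\IW}{{}^{I}W}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Stab}{Stab}

\begin{document}

\title{A closed formula for the cycle classes of Ekedahl--Oort strata}
\author{Claude}
\date{Autonomous unpublished manuscript}
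\subjclass[2020]{Primary 14G35, 14C17; Secondary 14M15, 20G40}
\keywords{Ekedahl--Oort strata, $G$-zips, tautological ring, Deligne--Lusztig varieties, Schubert classes}

\begin{abstract}
In this paper, we prove a closed formula for the cycle class of every Ekedahl--Oort stratum, for every reductive group, cocharacter and prime. The class is a sum, over the cyclic shifts of the element indexing the stratum, of products of two Schubert classes. We deduce this by showing that Ekedahl--Oort strata and fine Deligne--Lusztig varieties give Poincar\'e dual bases, up to explicit factors.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The moduli space $\mathcal A_g$ of principally polarized abelian varieties in characteristic $p$ is stratified by the isomorphism class of the $p$-torsion \cite{Oort}. This Ekedahl--Oort stratification exists on the good reduction of any Shimura variety of Hodge type, where it is pulled back from the stack of $G$-zips \cite{PWZ1,PWZ2,Zhang}. A basic problem is to express the classes of the closed strata through Chern classes of automorphic vector bundles. For $g=1$ the answer, $(p-1)\lambda_1$, is Deuring's mass formula.

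Van der Geer \cite{vdG} and Ekedahl--van der Geer \cite{EvdG} found closed formulas for the $p$-rank and $a$-number strata of $\mathcal A_g$. For the other strata they gave an algorithm: compute the class of a degeneracy locus in the flag bundle of the Hodge bundle, push it forward, and divide by a degree. Wedhorn--Ziegler \cite{WZ} extended the algorithm to all reductive groups, using Brokemper's description \cite{Bro} of the Chow ring of the stack of $G$-zips. These works leave open the problem of a closed formula for an arbitrary stratum. The inverse change of basis, from Chern classes to strata, was computed by Cooper--Goldring \cite{CG} for Hilbert modular varieties.

In this paper, we give closed formulas for both changes of basis in general. No push-forward and no division is left in the formula for a stratum.

\subsection{Main theorem}
\subsubsection{Statement of the Main Theorem}
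Let $G$ be a connected reductive group over $\Fq$, regarded over $k=\ov{\mathbb F}_q$ with its Frobenius endomorphism $\varphi$. Choose a Borel pair $T\subset B$ over $\Fq$. Let $W$ be the Weyl group, $\ell$ its length function, $w_0$ its longest element, and $\sigma$ the automorphism of $W$ induced by $\varphi$. Let $\mu$ be any dominant cocharacter of $T$. It defines a parabolic subgroup $P\supset B$, of type $I$ say, with Levi subgroup $L\supset T$. Write $\IW$ and $W^I$ for the sets of shortest representatives of $W_I\backslash W$ and $W/W_I$.

The stack $\Zip$ has one stratum $\cZ_w$ for each $w\in\IW$. We index the strata so that $\cZ_w$ has \emph{codimension} $\ell(w)$; see \S\ref{ss:strata}. With rational coefficients there is an identification
\[
A^*(\Zip)=A^*(G/P)\subset A^*(G/B)
\]
which matches the Chern classes of the two vector bundles attached to a representation of $L$ (Proposition \ref{p:chow}). Let $S_v\in A^{\ell(v)}(G/B)$ be the Schubert class of $v\in W$, and write $S_xS_y=\sum_v c_{x,y}^vS_v$.

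For $w\in\IW$, define its set of \emph{cyclic shifts}
\[
C(w)=\{\,u\in W \mid \ell(u)=\ell(w)\text{ and } u=y^{-1}w\sigma(y)\text{ for some }y\in W_I\,\},
\]
and let $e(u)$ be the least length of such a $y$. Concretely, start with $w$ and repeat the following move: delete a last letter $\sigma(s)$, with $s\in I$, from a reduced word, and put $s$ in front. The elements reached form $C(w)$, and $e(u)$ is the number of moves (Lemma \ref{l:shift}). Finally, let $T_w=\{t\in T(k)\mid w(\varphi(t))=t\}$.

\begin{theorem}\label{t:main}
\begin{itemize}
\item[(1)] For every $w\in\IW$,
\begin{equation}\label{e:main}
[\ov{\cZ}_w]=\sum_{u\in C(w)}\ \sum_{\substack{u=ab\\ \ell(u)=\ell(a)+\ell(b)}}(-1)^{\ell(a)}\,q^{\,e(u)+\ell(b)}\,S_{a^{-1}}\,S_{\sigma^{-1}(b)} .
\end{equation}
\item[(2)] For every $v\in W^I$,
\begin{equation}\label{e:inverse}
S_v=\sum_{\substack{w\in\IW\\ \ell(w)=\ell(v)}}\frac{|T_w|}{|G(\Fq)|_{p'}}
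\Bigg(\sum_{\substack{x\in W\\ \ell(xw)=\ell(x)+\ell(w)}}q^{\,\ell(w_0)-\ell(xw)}\,c_{x,v}^{\sigma^{-1}(xw)}\Bigg)[\ov{\cZ}_w].
\end{equation}
\end{itemize}
\end{theorem}

We do not assume that $G$ is split, that $\mu$ is minuscule, or that $p$ is large. Both formulas pull back to Shimura varieties of Hodge type (Corollary \ref{c:shimura}). Formula \eqref{e:main} also shows that the Schubert coefficients of $[\ov\cZ_w]$ are polynomials in $q$ with integer coefficients, and that the terms of lowest and highest degree in $q$ are single Schubert classes (Corollary \ref{c:poly}).

\subsubsection{Strategy of Proof}
We test classes against Deligne--Lusztig varieties. For $u\in W$ let
\[
X(u)=\{gB\in G/B\mid g^{-1}\varphi(g)\in B\dot uB\},
\]
and for $w\in\IW$ let $Y_w$ be the image of $X(w)$ in $G/P$. The $Y_w$ are the \emph{fine Deligne--Lusztig varieties}. Let $F_w=\Int(\dot w)\circ\varphi$, and let $L_w\supset T$ be the largest $F_w$-stable Levi subgroup of $L$.

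\begin{theorem}\label{t:dual}
For $w,w'\in\IW$ of the same length,
\[
\int_{G/P}[\ov\cZ_w]\cdot[\ov Y_{w'}]=\delta_{w,w'}\,\frac{|G(\Fq)|_{p'}}{|L_w^{F_w}|_{p'}},
\qquad
\int_{G/B}[\ov\cZ_w]\cdot[\ov{X(w')}]=\delta_{w,w'}\,\frac{|G(\Fq)|_{p'}}{|T_w|}.
\]
\end{theorem}

The two stratifications come from the orbits of two groups $E_-$ and $E_+$ acting on $G$. We show that these orbits meet transversally, as opposite Schubert cells do, and that $H=E_-\cap E_+$ acts properly. An induction on fixed loci of tori shows that an intersection of the smallest possible dimension is the $H$-orbit of a Weyl group element. The constant is obtained from the order of its stabilizer, which is usually not reduced.

It then suffices to check that the right side of \eqref{e:main} lies in $A^*(G/P)$ and has the same intersection numbers. The first point is a cancellation between consecutive cyclic shifts. The second is Theorem \ref{t:dual} for $P=B$.

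Several ingredients come from earlier work. Cyclic shifts are the combinatorial form of the partial Frobenius maps of Deligne--Lusztig \cite[proof of Theorem 1.6]{DL}, and twisted conjugation by $W_I$ was studied by He \cite{He}. The decreasing sequence of parabolic subgroups in \S4 is B\'edard's \cite{Bed}. A geometric series like \eqref{e:nu} occurs in the construction of Hasse invariants by Goldring--Koskivirta \cite{GK}. The class of $\ov{X(u)}$ was computed by Kim \cite{Kim}, and Lemma \ref{l:degree} is the counterpart for $G/P$ of a degree computation in \cite{WZ}. Andreatta \cite{And} compared the two stratifications by a different method, using mod $p$ period maps.

\subsection{Plan of the paper}
In \S2, we collect what we need from Schubert calculus. In \S3, we describe the two stratifications and the Chow ring containing their classes. In \S4, we study cyclic shifts and compute the stabilizers of Weyl group elements. Theorem \ref{t:dual} is proved in \S5. In \S6, we deduce Theorem \ref{t:main}, apply it to Shimura varieties, and give examples.

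\subsection{Notations}
All schemes and stacks are over $k$, which has characteristic $p$. Chow groups have rational coefficients. For a quotient stack $[\Gamma\backslash X]$ they are the equivariant Chow groups $A^*_\Gamma(X)$ of \cite{EG}. The prime-to-$p$ part of an integer $n$ is written $n_{p'}$.

Let $\Phi\supset\Phi^+$ be the roots and the positive roots, and $\Phi_L\supset\Phi_L^+$ those of $L$. We write $\alpha_s$ for the simple root of a simple reflection $s$, and $\dot u\in N_G(T)$ for a lift of $u\in W$. The Borel subgroup opposite to $B$ is $B^-$. The automorphism $\sigma$ of $X_*(T)$ is defined by $\varphi\circ\nu=q\,\sigma(\nu)$, and acts on $X^*(T)$ by the contragredient. It has finite order and preserves $\Phi^+$, and $\varphi$ maps the root subgroup of $\alpha$ onto that of $\sigma\alpha$.

For $\nu\in X_*(T)_{\mathbb R}$, let $P(\nu)\supset T$ be the parabolic subgroup whose roots satisfy $\langle\alpha,\nu\rangle\ge0$. Put $P_+=P=P(\mu)$ and $P_-=P(-\mu)$, with unipotent radicals $U_\pm$. Put $d=\dim G/P$, and let $\pi:G/B\to G/P$ be the projection. For an element $a$ of a parabolic subgroup containing $T$, we write $\bar a$ for its component in the Levi subgroup containing $T$.

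\section{Schubert Calculus on the Flag Variety}
\subsection{Schubert classes}
We recall some facts from \cite{BGG,Dem}. The ring $R=A^*(G/B)$ is the coinvariant algebra of $W$ on $X^*(T)_{\mathbb Q}$, where $\chi$ corresponds to $c_1(G\times^Bk_{-\chi})$. The classes $S_v=[\ov{B^-\dot vB}/B]$ form a basis, and the dual basis is $(S_{w_0v})$. The divided difference $\partial_sf=(f-sf)/\alpha_s$ is push-forward followed by pullback along the $\mathbb P^1$-fibration of type $s$. It sends $S_v$ to $S_{vs}$ if $vs<v$ and to $0$ otherwise, and
\begin{equation}\label{e:leibniz}
\partial_s(fg)=(\partial_sf)g+f(\partial_sg)-\alpha_s(\partial_sf)(\partial_sg).
\end{equation}
The subring $A^*(G/P)$ is the common kernel of the $\partial_s$ with $s\in I$. It has the basis $(S_v)_{v\in W^I}$. Since $\varphi^*\chi=q\,\sigma^{-1}\chi$, we have
\begin{equation}\label{e:frob}
\varphi^*S_v=q^{\ell(v)}S_{\sigma^{-1}(v)},\qquad \partial_s\circ\varphi^*=q\,\varphi^*\circ\partial_{\sigma(s)}.
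\end{equation}

Pullback identifies both $A^*(G/B)$ and $A^*(G/B^-)$ with $A^*(G/T)$. A Chevalley automorphism inverts $T$ and exchanges $B$ with $B^-$. Under this identification, therefore, $[\ov{B\dot vB^-}/B^-]=(-1)^{\ell(v)}S_v$.

\subsection{Pairs of flags}
For $u\in W$, let $\xi_u,\eta_u\in R\otimes R$ be the classes of
\[
\{(g_1B^-,g_2B)\mid g_1^{-1}g_2\in\ov{B^-\dot uB}\}\quad\text{and}\quad
\{(g_1B,g_2B)\mid g_1^{-1}g_2\in\ov{B\dot uB}\}.
\]
The following expansions are well known; compare \cite[Proposition 3.8]{Kim}.

\begin{lemma}\label{l:kunneth}
We have
\[
\xi_u=\sum_{\substack{u=ab\\ \ell(u)=\ell(a)+\ell(b)}}(-1)^{\ell(a)}S_{a^{-1}}\otimes S_b,
\qquad
\eta_u=\sum_{\substack{x\in W\\ \ell(xu)=\ell(x)+\ell(u)}}S_x\otimes S_{w_0xu}.
\]
\end{lemma}
\begin{proof}
Both varieties are bundles of Schubert varieties over either factor. Hence $(1\otimes\partial_s)\xi_u$ is $\xi_{us}$ if $us<u$ and $0$ otherwise, and the restriction of $\xi_a$ to $G/B^-\times\{B\}$ is $(-1)^{\ell(a)}S_{a^{-1}}$. To find the coefficient of $S_b$ in $\xi_u$, apply in the second factor a sequence of divided differences taking $S_b$ to $1$, and restrict. This gives the first formula.

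The second formula holds for $u=1$, where it is the class of the diagonal. The general case follows because $(1\otimes\partial_s)\eta_u=\eta_{us}$ when $us>u$.
\end{proof}

Define $m:R\otimes R\to R$ by $m(f\otimes g)=f\cdot\varphi^*g$, and put
\begin{equation}\label{e:D}
D_u=m(\xi_u)=\sum_{\substack{u=ab\\ \ell(u)=\ell(a)+\ell(b)}}(-1)^{\ell(a)}q^{\ell(b)}S_{a^{-1}}S_{\sigma^{-1}(b)}.
\end{equation}
The right side of \eqref{e:main} is then $\sum_{u\in C(w)}q^{e(u)}D_u$.

\begin{lemma}\label{l:derivative}
Let $s$ be a simple reflection with $\ell(su\sigma(s))\ge\ell(u)$. Then
\[
\partial_sD_u=q\,\mathbf 1_{u\sigma(s)<u}\,D_{u\sigma(s)}-\mathbf 1_{su<u}\,D_{su}.
\]
\end{lemma}
\begin{proof}
Lemma \ref{l:kunneth} gives $(\partial_s\otimes1)\xi_u=-\mathbf 1_{su<u}\,\xi_{su}$ and $(1\otimes\partial_{\sigma(s)})\xi_u=\mathbf 1_{u\sigma(s)<u}\,\xi_{u\sigma(s)}$. So $(\partial_s\otimes\partial_{\sigma(s)})\xi_u$ vanishes unless $\ell(su\sigma(s))=\ell(u)-2$. Now apply \eqref{e:leibniz} and \eqref{e:frob}.
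\end{proof}

\section{Zip Strata and Deligne--Lusztig Varieties}
\subsection{Zip data}
For the induction in \S5 we need to allow isogenies that are defined only on a Levi subgroup.

\begin{definition}\label{d:datum}
A \emph{split zip datum} consists of
\begin{itemize}
\item a connected reductive group $G$ over $k$ with a maximal torus $T$;
\item opposite parabolic subgroups $P_\pm$ with common Levi subgroup $L\supset T$;
\item a parabolic subgroup $Q$ with Levi subgroup $M\supset T$;
\item an isogeny $\psi:L\to M$ with $\psi(T)=T$ and $d\psi=0$.
\end{itemize}
Its groups are
\[
E_\pm=\{(a,b)\in P_\pm\times Q\mid \psi(\bar a)=\bar b\},\qquad
H=E_-\cap E_+=\{(l,b)\in L\times Q\mid\psi(l)=\bar b\}.
\]
They are smooth and connected, and act on $G$ by $(a,b)\cdot g=agb^{-1}$.
\end{definition}

Each of $(G,P_\pm,Q,\psi)$ is an algebraic zip datum in the sense of Pink--Wedhorn--Ziegler. We use the following form of \cite[Theorems 1.3 and 1.5]{PWZ1}, which applies because $d\psi=0$.

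\begin{theorem}\label{t:pwz}
Each of $E_\pm$ has finitely many orbits on $G$. Fix a sign. Suppose that a Borel subgroup $B$ with $T\subset B\subset Q$ and an element $z\in W$ satisfy $\dot zB\dot z^{-1}\subset P_\pm$ and $\psi(\dot zB\dot z^{-1}\cap L)=B\cap M$. Let $J$ be the type of $P_\pm$. Then the elements $\dot z\dot x$ with $x\in{}^JW$ form a system of representatives for the $E_\pm$-orbits. The orbit of $\dot z\dot x$ contains $\dot zB\dot xB$ and has dimension $\dim P_\pm+\ell(x)$.
\end{theorem}

\subsection{The two stratifications}\label{ss:strata}
Except in Lemma \ref{l:isolated}, we use the datum given by $P_\pm=P(\pm\mu)$, $Q=\varphi(P_+)$ and $\psi=\varphi|_L$. In this case $\dim H=\dim P$, and $\Zip=[E_-\backslash G]$; see \cite{PWZ2,GK}. For $w\in\IW$ put
\[
O_w^\pm=E_\pm\cdot\dot w,\qquad \cZ_w=[E_-\backslash O^-_w].
\]
By Lang's theorem for $T$, the coset $T\dot u$ lies in a single $H$-orbit for every $u\in W$. So the choice of lifts does not matter.

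\begin{proposition}\label{p:orbits}
For either sign, $w\mapsto O^\pm_w$ is a bijection from $\IW$ onto the set of $E_\pm$-orbits. The orbit $O^-_w$ has codimension $\ell(w)$. The orbit $O^+_w$ has codimension $d-\ell(w)$ and contains $B\dot wB$.
\end{proposition}
\begin{proof}
For $E_+$, apply Theorem \ref{t:pwz} with $z=1$. For $E_-$, take $z=w_{0,I}w_0$, where $w_{0,I}$ is the longest element of $W_I$. Then $\dot zB\dot z^{-1}=(B\cap L)U_-$, and $z$ carries the simple roots in $J$ to those in $I$. Hence $x\in{}^JW$ if and only if $w=zx\in\IW$. In that case $\ell(x)=\ell(w_0w_{0,I}w)=d-\ell(w)$.
\end{proof}

The Lang map $\cL(g)=g^{-1}\varphi(g)$ is finite, \'etale and surjective. It satisfies $\cL(ga^{-1})=a\cL(g)\varphi(a)^{-1}$, and $(a,\varphi(a))\in E_+$ for $a\in P$. We may therefore define
\[
Y_w=\cL^{-1}(O^+_w)/P\subset G/P.
\]
This variety is smooth of pure dimension $\ell(w)$, as is $X(w)$. Lemma \ref{l:degree} will show that $Y_w=\pi(X(w))$, in agreement with the introduction.

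\subsection{The Chow ring}
Embed $L$ in $H$ by $l\mapsto(l,\varphi(l))$. Each of $H$, $E_\pm$ and $P$ is the semidirect product of $L$ with a smooth connected unipotent group. So restriction to $L$ is an isomorphism on equivariant Chow rings \cite{Bro}. This gives
\begin{equation}\label{e:chain}
A^*_{E_\pm}(G)\cong A^*_H(G)\cong A^*_L(G)\xrightarrow{\ \cL^*\ }A^*(G/L)\cong A^*(G/P).
\end{equation}
The first assertion below is a form of Brokemper's description of $A^*(\Zip)$.

\begin{proposition}\label{p:chow}
\begin{itemize}
\item[(1)] The map \eqref{e:chain} is an isomorphism of graded rings. It matches the Chern classes of the bundles attached to a representation of $L$, and sends $[\ov{O^+_w}]$ to $[\ov Y_w]$.
\item[(2)] We have $[\ov{X(u)}]=m(\eta_u)$ for all $u\in W$. If $P=B$, then $[\ov\cZ_u]=D_u$ under \eqref{e:chain}.
\end{itemize}
\end{proposition}
\begin{proof}
(1) The map $\cL^*$ is injective because $\cL$ is finite, \'etale and surjective. It is a homomorphism of algebras over $A^*_L(\mathrm{pt})$, and this ring surjects onto $A^*(G/P)$. So $\cL^*$ is bijective and respects Chern classes. The last assertion holds because $\cL$ is \'etale.

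(2) If $P=B$, then $O^+_u=B\dot uB$ and $O^-_u=B^-\dot uB$. The map $\cL$ is the composite of $(\mathrm{id},\varphi)$ with the smooth map $(g_1,g_2)\mapsto g_1^{-1}g_2$. The latter pulls the $T\times T$-equivariant classes of the two closures back to $\eta_u$ and $\xi_u$. The former induces $m$.
\end{proof}

From now on we identify all the rings in \eqref{e:chain}.

\section{Cyclic Shifts}
\subsection{The cocharacters attached to a Weyl group element}
For $u\in W$, put $F_u=\Int(\dot u)\circ\varphi$. Let $\theta_u=u\circ\sigma$, an automorphism of finite order of the root datum. Fix a small real number $0<\varepsilon<1$ and define
\begin{equation}\label{e:nu}
\nu_u=\sum_{i\ge0}\varepsilon^i\theta_u^i\mu,\qquad \kappa_u=\nu_u-\mu=\varepsilon\theta_u\nu_u .
\end{equation}
We take $\varepsilon$ so small that, for all $u$ and $\alpha$, the sign of $\langle\alpha,\nu_u\rangle$ is that of the first nonzero term of its series. Thus:
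\begin{itemize}
\item $\langle\alpha,\nu_u\rangle$ has the sign of the first root outside $\Phi_L$ in the sequence $\alpha,\theta_u^{-1}\alpha,\theta_u^{-2}\alpha,\dots$;
\item $\langle\alpha,\kappa_u\rangle$ has the sign of the first root outside $\Phi_L$ in the sequence $\theta_u^{-1}\alpha,\theta_u^{-2}\alpha,\dots$;
\item each of them vanishes exactly when the $\theta_u$-orbit of $\alpha$ lies in $\Phi_L$.
\end{itemize}
So $P(\nu_u)$ and $P(\kappa_u)=F_u(P(\nu_u))$ have the same Levi subgroup $L_u\supset T$. It is the largest $F_u$-stable Levi subgroup of $L$ containing $T$. Since $W_I$ fixes $\mu$,
\begin{equation}\label{e:conj}
\kappa_{y^{-1}u\sigma(y)}=y^{-1}\kappa_u\qquad(y\in W_I).
\end{equation}
Note also that lifts of $u$ and of $y^{-1}u\sigma(y)$ lie in the same $H$-orbit.

\begin{lemma}\label{l:normal}
Every element of $N_G(T)$ lies in $H\cdot\dot w$ for some $w\in\IW$.
\end{lemma}
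\begin{proof}
Let $u\in W$. By \eqref{e:conj} we may assume that $\kappa_u$ is dominant for $L$. Then $\nu_u$ and $\sigma\nu_u$ are dominant. Let $w$ be the shortest element of $u\Stab_W(\sigma\nu_u)$. For $\alpha\in\Phi_L^+$ we have
\[
\langle w^{-1}\alpha,\sigma\nu_u\rangle=\varepsilon^{-1}\langle\alpha,\kappa_u\rangle\ge0.
\]
If this is positive, then $w^{-1}\alpha>0$. If it is zero, then again $w^{-1}\alpha>0$, because $w$ preserves the sign of every root orthogonal to $\sigma\nu_u$. Thus $w\in\IW$.

Moreover $wu^{-1}$ fixes $\kappa_u$, so $\dot w\in L_u\dot u$. By Lang's theorem for $F_u$ on $L_u$, every element of $L_u\dot u$ has the form $lF_u(l)^{-1}\dot u=l\dot u\varphi(l)^{-1}$ with $l\in L_u$.
\end{proof}

\begin{lemma}\label{l:shift}
Let $w\in\IW$.
\begin{itemize}
\item[(1)] We have $\ell(y^{-1}w\sigma(y))\ge\ell(w)$ for all $y\in W_I$, and $C(w)\cap\IW=\{w\}$.
\item[(2)] For $s\in I$, the map $u\mapsto su\sigma(s)$ is a bijection
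\[
\{u\in C(w)\mid su<u\}\longrightarrow\{u\in C(w)\mid u\sigma(s)<u\},
\]
and it lowers $e$ by exactly one.
\end{itemize}
\end{lemma}
\begin{proof}
(1) The second assertion follows from Proposition \ref{p:orbits}, since the lifts of all elements of $C(w)$ lie in $H\cdot\dot w$.

For the first, let $u=y^{-1}w\sigma(y)$ and $\theta=\theta_u$. Call a root $\beta$ an \emph{inversion} if $\beta>0$ and $\theta^{-1}\beta<0$. There are $\ell(u)$ inversions, and $su<u$ if and only if $\alpha_s$ is one of them. For $\alpha\in\Phi\setminus\Phi_L$, let $r\ge1$ be minimal with $\theta^{-r}\alpha\notin\Phi_L$. Call $\{\alpha,\theta^{-1}\alpha,\dots,\theta^{-(r-1)}\alpha\}$ the \emph{string} of $\alpha$. Distinct roots $\alpha$ have disjoint strings. Put
\[
\Psi_u=\{\alpha\in\Phi^+\setminus\Phi_L\mid\langle\alpha,\kappa_u\rangle<0\}.
\]
For $\alpha\in\Psi_u$ we have $\alpha>0$ and $\theta^{-r}\alpha<0$, so its string contains an inversion. Thus $\ell(u)\ge|\Psi_u|$. Also $|\Psi_u|=|\Psi_w|$ by \eqref{e:conj}, since $W_I$ permutes $\Phi^+\setminus\Phi_L$.

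As $w\in\IW$, the map $\theta_w^{-1}$ preserves the sign of every root of $L$. It follows that every inversion of $w$ belongs to $\Psi_w$. Therefore $\ell(w)=|\Psi_w|\le\ell(u)$.

(2) Let $u\in C(w)$ and $u'=su\sigma(s)$. If $su<u$, then $\ell(u')\le\ell(u)$. So $u'\in C(w)$ by (1), and $u'\sigma(s)=su<u'$. The same argument applies in the other direction. This gives the bijection.

For $u\in C(w)$ put $e'(u)=|\{\beta\in\Phi_L^+\mid\langle\beta,\kappa_u\rangle<0\}|$. Since $\ell(u)=|\Psi_u|$, every inversion of $u$ lies in the string of an element of $\Psi_u$, and hence is negative on $\kappa_u$. If $su<u$, this applies to $\alpha_s$, and \eqref{e:conj} gives $e'(su\sigma(s))=e'(u)-1$.

It remains to show that $e=e'$. We have $e'(w)=0$, again because $\theta_w^{-1}$ preserves the signs of roots of $L$. By \eqref{e:conj}, this gives $e'(u)\le\ell(y)$ whenever $u=y^{-1}w\sigma(y)$, so $e'\le e$. Conversely, by (1) every $u\in C(w)$ other than $w$ has some $s\in I$ with $su<u$. Repeatedly applying the map above therefore leads from $u$ to $w$ in exactly $e'(u)$ steps, so $e\le e'$.
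\end{proof}

\subsection{Stabilizers and degrees}
Fix $w\in\IW$, and drop the subscript $w$ from $F$, $\theta$, $\nu$ and $\kappa$. Define parabolic subgroups
\[
P_0=P,\qquad P_{i+1}=(P\cap F(P_i))\,U_+.
\]
By induction, $\alpha$ is a root of $P_i$ if and only if the first root outside $\Phi_L$ among $\alpha,\dots,\theta^{-i}\alpha$ is positive or does not exist. Hence $P_i=P(\nu)$ for large $i$.

\begin{lemma}\label{l:stabilizer}
The scheme-theoretic stabilizer $H_{\dot w}$ is finite of order $q^{|\Phi_L^+|}\,|L_w^F|_{p'}$.
\end{lemma}
\begin{proof}
The first projection identifies $H_{\dot w}$ with the subgroup scheme of $L$ defined by the condition $l\in F(l)F(U_+)$. Let $l$ be a point of it with values in a $k$-algebra. If $l\in L\cap P_i$, then $l\in L\cap F(P_i)=L\cap P_{i+1}$. These are equalities of schemes, since the intersection of $L$ with a parabolic subgroup containing $T$ is smooth. Hence
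\[
H_{\dot w}\subset L\cap P(\nu)=L\cap P(\kappa)=L_w\ltimes N,
\]
where the roots of the unipotent group $N$ are the $\alpha\in\Phi_L$ with $\langle\alpha,\kappa\rangle>0$.

The unipotent radical of $P(\kappa)$ is $F(N)\ltimes F(U_+)$, and it contains $N$. Let $\rho:N\to F(N)$ be the resulting projection, which is $T$-equivariant. Projecting the defining condition to $L_w$, we find
\[
H_{\dot w}=L_w^F\ltimes N',\qquad N'=\{n\in N\mid\rho(n)=F(n)\}.
\]
In root coordinates $(t_\alpha)$ on $N$, the equations of $N'$ have the form $t_\alpha^q=f_\alpha$, one for each root $\alpha$ of $N$. By equivariance, each monomial $\prod_\beta t_\beta^{m_\beta}$ of $f_\alpha$ satisfies $\sum_\beta m_\beta\beta=\theta\alpha$. Give $t_\beta$ the positive degree $\langle\beta,\kappa\rangle$. Then these monomials have degree
\[
\langle\theta\alpha,\kappa\rangle=\varepsilon\langle\alpha,\nu\rangle=\varepsilon\langle\alpha,\kappa\rangle<\deg t_\alpha^q.
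\]
The leading monomials $t_\alpha^q$ are pairwise coprime, so the equations form a Gr\"obner basis. Hence $N'$ has order $q^{\dim N}$. Finally, the $p$-part of $|L_w^F|$ is $q^{|\Phi_L^+|-\dim N}$.
\end{proof}

\begin{lemma}\label{l:degree}
The map $\pi$ sends $X(w)$ onto $Y_w$, and
\[
\pi_*[\ov{X(w)}]=\frac{|L_w^F|_{p'}}{|T_w|}\,[\ov Y_w].
\]
\end{lemma}
\begin{proof}
We have $\pi(X(w))\subset Y_w$ because $B\dot wB\subset O^+_w$. Every point of $X(w)$ has a representative $g$ with $\cL(g)\in\dot wB$. As $d\varphi=0$, the tangent space at this point is the translate by $g$ of $(\Lie B+\Ad(\dot w)\Lie B)/\Lie B$. It meets $\Lie P/\Lie B$ trivially because $w\in\IW$. So $X(w)\to Y_w$ is unramified, and it suffices to count the points in each fibre.

The fibre over $gP$ is in bijection with
\[
\Omega(h)=\{aB\in P/B\mid a^{-1}h\varphi(a)\in B\dot wB\},\qquad h=\cL(g).
\]
For $(a,b)\in E_+$ we have $b\in\varphi(a)\varphi(U_+)$. Since $\varphi(U_+)$ is normal in $Q$ and contained in $B$, this gives $\Omega(ahb^{-1})=a\,\Omega(h)$. We may therefore take $h=\dot w$.

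The set $\Omega(\dot w)$ parametrizes the Borel subgroups $B_1\subset P$ for which $(B_1,F(B_1))$ is $P$-conjugate to $(B,\dot wB\dot w^{-1})$. As $w\in\IW$, such a subgroup satisfies
\[
B_1=(P\cap F(B_1))\,U_+.
\]
By induction $B_1\subset P_i$ for all $i$, so $B_1\subset P(\nu)$. Hence $B_1$ is determined by the Borel subgroup $B_1\cap L_w$ of $L_w$, and the displayed equation shows that $B_1\cap L_w$ is $F$-stable. The set $\Omega(\dot w)$ contains $B$ and is stable under $L_w^F$, which acts transitively on the $F$-stable Borel subgroups of $L_w$. So all of these occur. Their number is $|L_w^F|/|(B\cap L_w)^F|=|L_w^F|_{p'}/|T_w|$.
\end{proof}

\section{Key Theorem}
In this section, we prove Theorem \ref{t:dual} by intersecting orbit closures in $A^*_H(G)$.

\subsection{The class of an $H$-orbit}
\begin{lemma}\label{l:proper}
The action of $H$ on $G$ is proper. In particular, all stabilizers are finite, and all orbits are closed of codimension $d$.
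\end{lemma}
\begin{proof}
We use the valuative criterion. Embed $G$ in $\mathrm{GL}_n$ over $\Fq$. Let $\mathcal O$ be a discrete valuation ring over $k$ with fraction field $K$. Let $\|\cdot\|$ be the maximum norm on $n\times n$ matrices over $K$; it is invariant under $\mathrm{GL}_n(\mathcal O)$ on both sides. Suppose that $g,g'\in G(\mathcal O)$ and $(l,b)\in H(K)$ satisfy $g'=lgb^{-1}$.

The matrix $\bar b$ is the block diagonal part of $b$ for the weight decomposition of $k^n$ under $\sigma\mu$. Therefore
\[
\|l\|=\|b\|\ge\|\bar b\|=\|\varphi(l)\|=\|l\|^q .
\]
So $l$ and $b$ have entries in $\mathcal O$. The same argument applies to their inverses, and hence $(l,b)\in H(\mathcal O)$. The stabilizers are proper and affine, so they are finite.
\end{proof}

\begin{lemma}\label{l:point}
For every $g\in G(k)$,
\[
\int_{G/P}[H\cdot g]=\frac{q^{|\Phi_L^+|}\,|G(\Fq)|_{p'}}{|H_g|},
\]
where $|H_g|$ is the order of the stabilizer as a group scheme.
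\end{lemma}
\begin{proof}
We first show that $|H_g|\,[H\cdot g]$ is independent of $g$. An algebraic stack of finite type over a field with quasi-finite diagonal admits a finite surjective morphism from a scheme \cite[Theorem 2.7]{EHKV}. Choose such a morphism $\Sigma\to[H\backslash G]$. We may assume that $\Sigma$ is integral, and it is separated by Lemma \ref{l:proper}.

The orbit map $H\to H\cdot g$ is finite of degree $|H_g|$. So the push-forward $A_0(\Sigma)\to A^d_H(G)$ sends a closed point lying over the orbit of $g$ to $|H_g|\,[H\cdot g]$. Any two closed points of $\Sigma$ lie on an irreducible curve, and a divisor of degree zero on a smooth projective curve over $\ov{\mathbb F}_q$ has a torsion class. So all closed points have the same class in $A_0(\Sigma)$. This proves the independence.

Now take $g=1$. The orbit $O^+_1$ is irreducible of codimension $d$, so it equals the closed orbit $H\cdot1$. Its degree is $|Y_1|$ by Proposition \ref{p:chow}. The variety $X(1)$ has $|G(\Fq)|_{p'}/|T_1|$ points, so Lemma \ref{l:degree} gives $|Y_1|=|G(\Fq)|_{p'}/|L_1^{F_1}|_{p'}$. Multiplying by the order in Lemma \ref{l:stabilizer} gives the stated constant.
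\end{proof}

\subsection{Isolated intersections}
Given a split zip datum, call $g\in G$ \emph{isolated} if $H\cdot g$ is open in $(E_-\cdot g)\cap(E_+\cdot g)$.

\begin{lemma}\label{l:isolated}
Consider any split zip datum for which $H$ acts with finite stabilizers. If $g$ is isolated, then $H\cdot g$ meets $N_G(T)$.
\end{lemma}
\begin{proof}
We argue by induction on $\dim G$. All $H$-orbits have dimension $\dim H$, so they are closed. If $L=G$, there is only one orbit and we are done. Assume that $L\ne G$.

\emph{Step 1: a torus fixing $g$.} Let $A$ be the largest central torus of $L$, acting on $G$ by left multiplication. This action commutes with $H$ and normalizes $E_\pm$. So the divisible group $A(k)$ permutes the finitely many $E_\pm$-orbits, and hence preserves each of them. The orbit $H\cdot g$ is open and closed in $(E_-\cdot g)\cap(E_+\cdot g)$, and $Ag$ is connected. Thus $Ag\subset H\cdot g$.

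Let $S$ be the reduced identity component of the stabilizer of $g$ in $A\times H$. It maps onto $A$ with finite kernel, so it is a torus of dimension $\dim A$. After moving $g$ in its $H$-orbit, we may assume that $S$ lies in the maximal torus $A\times\{(t,\psi(t))\mid t\in T\}$. Define $s_1,s_2:S\to T$ by
\[
s_1(a,t)=at,\qquad s_2(a,t)=\psi(t).
\]
Then $s_1=\Int(g)\circ s_2$. If $s_1(a,t)=1$, then $\psi(t)=1$ and $a=t^{-1}$, so $s_1$ has finite kernel. Since $L\ne G$, the dimension of $A$ exceeds that of the centre of $G$. Hence the centralizer $G'$ of $s_1(S)$ is a proper Levi subgroup of $G$ containing $T$.

\emph{Step 2: a smaller datum.} Both $T$ and $gTg^{-1}$ are maximal tori of $G'$. So $g=g'n$ with $g'\in G'$ and $n\in N_G(T)$. Then $s_1=\Int(n)\circ s_2$, and the fixed locus of $S$ in $G$ is $G'n$. Put
\[
P'_\pm=G'\cap P_\pm,\quad L'=G'\cap L,\quad Q'=G'\cap nQn^{-1},\quad M'=G'\cap nMn^{-1}.
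\]
As $A$ is central in $L$, the group $L'$ is the centralizer in $L$ of the torus $\{t\mid(a,t)\in S\}$. So $\psi(L')$ is the centralizer of $s_2(S)$ in $M$. Therefore $\psi'=\Int(n)\circ\psi$ is an isogeny $L'\to M'$, and we obtain a split zip datum for $G'$. Let $E'_\pm$ and $H'$ be its groups.

The homomorphism $(a,b)\mapsto(a,n^{-1}bn)$ embeds $E'_\pm$ in $E_\pm$. It identifies $H'$ with the centralizer of $S$ in $H$. The map $j:G'\to G$, $j(x)=xn$, is equivariant for these embeddings. In particular, $H'$ acts with finite stabilizers.

\emph{Step 3: the point $g'$ is isolated.} The orbit map $H\to H\cdot g$ has finite fibres, and it is equivariant when $S$ acts on $H$ by conjugation. Since $S$ is connected, $h\cdot g$ is fixed by $S$ only if $h$ centralizes $S$. Thus $j^{-1}(H\cdot g)=H'\cdot g'$. As $j$ maps $(E'_-\cdot g')\cap(E'_+\cdot g')$ into $(E_-\cdot g)\cap(E_+\cdot g)$, the point $g'$ is isolated.

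By induction $H'\cdot g'$ meets $N_{G'}(T)$. Applying $j$ finishes the proof.
\end{proof}

\subsection{Proof of the key theorem}
\begin{proof}[Proof of Theorem \ref{t:dual}]
The orbit $E_\pm\cdot g$ contains the image of the map $P_\pm\to G$, $a\mapsto ag\varphi(\bar a)^{-1}$. Since $d\varphi=0$, its tangent space at $g$ contains $(\Lie P_\pm)g$. So every $E_-$-orbit is transversal to every $E_+$-orbit.

Let $x,y\in\IW$, and suppose that $O^-_x\cap O^+_y$ is not empty. It is then smooth of pure codimension $\ell(x)+d-\ell(y)$. It contains an $H$-orbit, which has codimension $d$. Hence
\begin{equation}\label{e:ineq}
O^-_x\cap O^+_y\neq\emptyset\ \Longrightarrow\ \ell(x)\le\ell(y).
\end{equation}

Now let $\ell(w)=\ell(w')$. The boundary of $O^-_w$ consists of orbits $O^-_x$ with $\ell(x)>\ell(w)$. The boundary of $O^+_{w'}$ consists of orbits $O^+_y$ with $\ell(y)<\ell(w')$. By \eqref{e:ineq},
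\[
\ov{O^-_w}\cap\ov{O^+_{w'}}=O^-_w\cap O^+_{w'}.
\]
This intersection is transversal of codimension $d$. So it is a finite union of closed $H$-orbits, and all its points are isolated. By Lemmas \ref{l:isolated} and \ref{l:normal}, each of these orbits is $H\cdot\dot x$ for some $x\in\IW$. Proposition \ref{p:orbits} forces $x=w$ and $x=w'$. Conversely $\dot w\in O^-_w\cap O^+_w$. Therefore
\[
[\ov{O^-_w}]\cdot[\ov{O^+_{w'}}]=\delta_{w,w'}\,[H\cdot\dot w]\quad\text{in }A^d_H(G).
\]
The first formula of the theorem now follows from Proposition \ref{p:chow} and Lemmas \ref{l:stabilizer} and \ref{l:point}. The second follows from the first, Lemma \ref{l:degree} and the projection formula.
\end{proof}

\begin{corollary}\label{c:expand}
Every $f\in A^i(G/P)$ satisfies
\[
f=\sum_{w\in\IW,\ \ell(w)=i}\frac{|T_w|}{|G(\Fq)|_{p'}}\left(\int_{G/B}f\cdot[\ov{X(w)}]\right)[\ov\cZ_w].
\]
\end{corollary}
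\begin{proof}
By Theorem \ref{t:dual}, the classes $[\ov\cZ_w]$ with $\ell(w)=i$ are linearly independent, and each of them satisfies the formula. Their number is $\dim A^i(G/P)$.
\end{proof}

\section{Cycle Classes of Ekedahl--Oort Strata}
\subsection{Main theorem}
\begin{proof}[Proof of Theorem \ref{t:main}]
(1) Put $f=\sum_{u\in C(w)}q^{e(u)}D_u\in R$. Let $s\in I$. By Lemma \ref{l:shift}(1), we may apply Lemma \ref{l:derivative} to each $u\in C(w)$. This gives
\[
\partial_sf=\sum_{\substack{u'\in C(w)\\ u'\sigma(s)<u'}}q^{e(u')+1}D_{u'\sigma(s)}\ -\sum_{\substack{u\in C(w)\\ su<u}}q^{e(u)}D_{su}.
\]
Under the bijection $u'=su\sigma(s)$ of Lemma \ref{l:shift}(2), we have $u'\sigma(s)=su$ and $e(u')+1=e(u)$. So the two sums cancel. Hence $f\in A^*(G/P)$.

Next apply Theorem \ref{t:dual} to a regular dominant cocharacter, for which $P=B$ and $\IW=W$. By Proposition \ref{p:chow}(2), it says that
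\[
\int_{G/B}D_u\cdot[\ov{X(u')}]=\delta_{u,u'}\,\frac{|G(\Fq)|_{p'}}{|T_u|}
\]
for all $u,u'\in W$ of equal length. Return to the given $\mu$. We have $C(w)\cap\IW=\{w\}$ and $e(w)=0$. So for $w'\in\IW$ of length $\ell(w)$,
\[
\int_{G/B}f\cdot[\ov{X(w')}]=\delta_{w,w'}\,\frac{|G(\Fq)|_{p'}}{|T_w|}.
\]
Corollary \ref{c:expand} now gives $f=[\ov\cZ_w]$.

(2) By Proposition \ref{p:chow}(2), Lemma \ref{l:kunneth} and \eqref{e:frob},
\[
[\ov{X(w)}]=\sum_{\ell(xw)=\ell(x)+\ell(w)}q^{\ell(w_0)-\ell(xw)}\,S_x\,S_{w_0\sigma^{-1}(xw)}.
\]
For $\ell(v)=\ell(w)$, the integral of $S_vS_xS_{w_0\sigma^{-1}(xw)}$ is $c_{x,v}^{\sigma^{-1}(xw)}$. Now apply Corollary \ref{c:expand} to $S_v$.
\end{proof}

\begin{corollary}\label{c:poly}
We have $[\ov\cZ_w]=\sum_{v\in W^I}m_{w,v}(q)S_v$, where
\[
m_{w,v}(t)=\sum_{u\in C(w)}\ \sum_{\substack{u=ab\\ \ell(u)=\ell(a)+\ell(b)}}(-1)^{\ell(a)}\,t^{\,e(u)+\ell(b)}\,c^{\,v}_{a^{-1},\,\sigma^{-1}(b)}\ \in\mathbb Z[t]
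\]
depends only on the based root system, $\sigma$ and $I$. The set $C(w)$ contains exactly one element $u^\dagger$ of $\sigma(W^I)$. The polynomial $\sum_vm_{w,v}(t)S_v$ has constant term $(-1)^{\ell(w)}S_{w^{-1}}$ and leading term $t^{\ell(w)+e(u^\dagger)}S_{\sigma^{-1}(u^\dagger)}$.
\end{corollary}
\begin{proof}
The first assertion is the Schubert expansion of \eqref{e:main}. The same based root datum and $\sigma$ occur over every finite field, so the analogous polynomials for $v\notin W^I$ vanish identically. We may thus read the extreme terms directly from \eqref{e:main}. The constant term comes from $u=a=w$. The leading term comes from $u=b$ with $e(u)$ maximal.

By Lemma \ref{l:shift}(2), an element of $C(w)$ with maximal $e$ lies in $\sigma(W^I)$. The sets $C(w)$ are pairwise disjoint by Lemma \ref{l:shift}(1), and $|\sigma(W^I)|=|\IW|$. So each $C(w)$ contains exactly one element of $\sigma(W^I)$.
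\end{proof}

For $\mathcal A_g$, the specialization to Schubert classes at $p=0$ was observed in \cite{EvdG}.

\subsection{Shimura varieties}
Let $\mathrm{Sh}$ be the geometric special fibre of the integral canonical model of a Shimura variety of Hodge type, with hyperspecial level at $p>2$. Let $(G,\mu)$ be the associated pair over $\mathbb F_p$. Zhang \cite{Zhang} constructed a smooth morphism $\zeta:\mathrm{Sh}\to\Zip$, and the Ekedahl--Oort strata are $\mathrm{Sh}_w=\zeta^{-1}(\cZ_w)$. The bundles on $\Zip$ attached to representations of $L$ pull back to automorphic vector bundles.

\begin{corollary}\label{c:shimura}
In $A^*(\mathrm{Sh})$ we have $[\ov{\mathrm{Sh}}_w]=\sum_{v\in W^I}m_{w,v}(p)\,\zeta^*S_v$. Formula \eqref{e:inverse} with $q=p$ expresses $\zeta^*S_v$ in terms of the classes $[\ov{\mathrm{Sh}}_w]$.
\end{corollary}
\begin{proof}
As $\zeta$ is smooth, $\zeta^{-1}(\ov\cZ_w)$ is reduced and is the closure of $\mathrm{Sh}_w$.
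\end{proof}

The same proof applies to any smooth morphism to $\Zip$, for instance to the extension of $\zeta$ to a smooth toroidal compactification \cite{GK,And}. For classical groups the $S_v$ are given by explicit polynomials in Chern roots; see \cite{BH}. We illustrate the formula in cases where the answer is known.

\begin{example}
For Hilbert modular varieties $I=\emptyset$, so $C(w)=\{w\}$. If $w$ is the product of the simple reflections in a set $J$, then \eqref{e:main} is the expansion of $\prod_{s\in J}(pS_{\sigma^{-1}(s)}-S_s)$. This is the product of the classes of the partial Hasse divisors.
\end{example}

\begin{example}
For a Picard modular surface at an inert prime, $I=\{s_2\}$ and $\sigma$ exchanges $s_1$ and $s_2$. Then $C(s_1)=\{s_1,s_2\}$ and $e(s_2)=1$, so
\[
[\ov\cZ_{s_1}]=(pS_{s_2}-S_{s_1})+p\,(pS_{s_1}-S_{s_2})=(p^2-1)S_{s_1}.
\]
\end{example}

\begin{example}
For $\mathcal A_2$, let $s_0$ be the reflection in the long simple root, so that $I=\{s_1\}$. The Chern classes of the Hodge bundle are $\lambda_1=S_{s_0}$ and $\lambda_2=S_{s_1s_0}$. With $x=S_{s_1}$ we have $S_{s_0s_1}=x^2$, $x\lambda_1=x^2+\lambda_2$ and $S_{s_0s_1s_0}=\lambda_1\lambda_2$. Here $C(s_0s_1)=\{s_0s_1,s_1s_0\}$ and $C(s_0s_1s_0)=\{s_0s_1s_0\}$. So
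\begin{align*}
[\ov\cZ_{s_0s_1}]&=(p-1)(px^2-\lambda_2)+p\,(p-1)(p\lambda_2-x^2)=(p-1)(p^2-1)\lambda_2,\\
[\ov\cZ_{s_0s_1s_0}]&=(p^3-p^2+p-1)\lambda_1\lambda_2=(p-1)(p^2+1)\lambda_1\lambda_2 .
\end{align*}
These are the classes of the $p$-rank zero locus and the superspecial locus found in \cite{vdG}.
\end{example}

\subsection{Signs of the coefficients}
Following \cite{CG}, call a class \emph{strata-effective} if it is a non-negative combination of the $[\ov\cZ_w]$. Our formulas give the facets of this cone.

\begin{corollary}
A class $f\in A^i(G/P)$ is strata-effective if and only if $\int_{G/P}f\cdot[\ov Y_w]\ge0$ for all $w\in\IW$ of length $i$. Fix the based root datum, $\sigma$, $I$ and $f$, and let $q$ vary. Then the following are equivalent:
\begin{itemize}
\item[(1)] $f$ is a non-negative combination of Schubert classes;
\item[(2)] $f$ is strata-effective for every $q$;
\item[(3)] $f$ is strata-effective for infinitely many $q$.
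\end{itemize}
\end{corollary}
\begin{proof}
The first assertion follows from Corollary \ref{c:expand} and Lemma \ref{l:degree}. The coefficients in \eqref{e:inverse} are non-negative, so (1) implies (2), which implies (3). By the proof of Theorem \ref{t:main}(2), $q^{\ell(w)-\ell(w_0)}\int f\cdot[\ov{X(w)}]$ tends to the coefficient of $S_{\sigma^{-1}(w)}$ in $f$ as $q\to\infty$; this tests only the coefficients indexed by $\sigma^{-1}(\IW)$. To test all of them, we use Corollary \ref{c:poly} instead. It shows that $q^{-\ell(w)-e(u^\dagger)}[\ov\cZ_w]$ tends to $S_{\sigma^{-1}(u^\dagger)}$, and these limits form the Schubert basis. So the coordinates of $f$ in the rescaled basis of strata converge to its Schubert coordinates. Hence (3) implies (1).
\end{proof}

\begin{remark}
Each step of the Hodge filtration attached to a representation of $G$ corresponds to a globally generated bundle on $G/P$. So the Chern classes of a sum of such steps satisfy (1). Their coefficients in the basis of strata, which Corollary \ref{c:expand} computes, therefore have the sign predicted by Cooper--Goldring \cite[\S1.4]{CG}.
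\end{remark}

\end{document}
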